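\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Wave fronts on translation surfaces become dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave front emitted from a point of a translation surface. We show that on every translation surface, and for all but finitely many sources, the front at time $t$ is $t^{-\delta}$-dense for all large $t$, where $\delta>0$ depends only on the genus. On lattice surfaces there are no exceptional sources. For rational polygons this proves a conjecture of Kang and Knill up to finitely many sources, and it completely settles the cases of the regular pentagon and the dodecahedron, which they left open. The proof uses the results of Eskin, Mirzakhani and Mohammadi in strata with a marked point, following Leli\`evre, Monteil and Weiss, and a construction of long arithmetic progressions of closed geodesics.
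\end{abstract}

\maketitle

\section{Introduction}

A \emph{translation surface} is a closed surface built from finitely many Euclidean polygons whose sides are identified in pairs by translations. Billiards in rational polygons and geodesics on rational polyhedra reduce to straight-line motion on such surfaces; we refer to \cite{MT} for background. Leli\`evre, Monteil and Weiss \cite{LMW} proved that light emitted from a point of a translation surface reaches, sooner or later, all but finitely many points. We use their approach to answer a different question: where is the light at a given time?

A \emph{trajectory} on a translation surface $M$ is a straight segment with no singular point in its interior. A \emph{closed geodesic} is a closed trajectory which meets no singular point. For $x\in M$, $t>0$ and a nonempty open arc $I$ of directions, the \emph{wave front} $W_t(x,I)$ is the set of endpoints of the trajectories of length $t$ which leave $x$ in a direction belonging to $I$. A set is \emph{$\varepsilon$-dense} if every point of $M$ is within distance $\varepsilon$ of it.

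Our first result says that wave fronts become dense at a polynomial rate, with no exceptional times and no hypothesis on the surface.

\begin{thm}\label{thm:main}
For each genus there is $\delta>0$ with the following property. Let $M$ be a translation surface of this genus, and let $x\in M$ lie on a closed geodesic. Then for every arc $I$ there is $t_0$ such that $W_t(x,I)$ is $t^{-\delta}$-dense in $M$ for all $t\geq t_0$.

In particular, on any translation surface this conclusion holds for all but finitely many $x$.
\end{thm}

The second assertion follows from the first by a theorem of Nguyen, Pan and Su \cite{NPS}, recalled below as Theorem \ref{thm:NPS}.

The question of how wave fronts are distributed goes back to Boshernitzan and Monteil; see the introduction of \cite{CH}. It is difficult because the singularities cut the front into many short arcs. Chaika and Hubert \cite{CH} proved that on \emph{almost every} surface, wave fronts equidistribute along a set of times \emph{of density one}. Their argument gives no rate and no information about the remaining times. Kang and Knill \cite{KK} asked whether fronts are dense at all large times, and how long one has to wait. They proved this for the flat torus, with rate $3/\sqrt t$, and treated the square, the flat Klein bottle and the cube. They conjectured the same qualitative behavior for every convex polygon, and singled out the regular pentagon and the dodecahedron as unresolved cases. The circles studied in \cite{CP} are different objects, since their radii may pass through singularities.

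Our second result removes the exceptional sources when $M$ is a \emph{lattice surface}, that is, when the derivatives of its orientation-preserving affine automorphisms form a lattice in $G=\SL(2,\R)$.

\begin{thm}\label{thm:lattice}
If $M$ is a lattice surface, the conclusion of Theorem \ref{thm:main} holds for every $x\in M$, singular or not.
\end{thm}

By unfolding we obtain:

\begin{cor}\label{cor:billiards}
Let $P$ be a rational polygon, or the surface of a convex polyhedron whose cone angles are rational multiples of $\pi$. There is $\delta>0$ such that for all but finitely many $x\in P$, the wave front of $x$ at time $t$ is $t^{-\delta}$-dense in $P$ for all large $t$. If $P$ is a regular polygon or a Platonic solid, this holds for every $x\in P$.
\end{cor}

We do not prove anything about irrational polygons, or about the finitely many exceptional sources on a surface which is not a lattice surface.

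The idea we take from \cite{LMW} is to regard the source as a marked point, to express a geometric property as a closed or open $G$-invariant subset of the resulting stratum, and to apply \cite{EM,EMM}. Density of wave fronts is not such a property, since lengths are not preserved by $G$. We apply the idea instead to the property of lying on a closed geodesic, as was done in \cite{NPS}, and we apply it both to $M$ and to degenerate limits of surfaces in its orbit (\S\ref{sec:open}). In \S\ref{sec:fans} we use this to construct, at every scale $T$, about $T^\alpha$ closed geodesics through $x$ whose holonomy vectors form an arithmetic progression. In \S\ref{sec:fronts} we follow the light along these geodesics for a time which is a large power of $T$. Their lengths depend nonlinearly on the index, and an exponential sum estimate shows that the light is then well spread out.

\section{Preliminaries}\label{sec:prelim}

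We denote by $\Sigma$ the finite set of singular points of a surface. In the theorems above, $\Sigma$ consists of the points of cone angle greater than $2\pi$. In the proofs $\Sigma$ may also contain marked points, and it is always nonempty; on a torus we mark one point off a closed geodesic through $x$. Marking points does not change the closure of $W_t(x,I)$, because it removes only finitely many trajectories, and each of them is a limit of remaining ones. After rescaling, and decreasing $\delta$ slightly, we may assume that $M$ has area one.

A \emph{cylinder} is a maximal open annulus of parallel closed geodesics. Let $2\pi m$ be the sum of the cone angles at the points of $\Sigma\cup\{x\}$, so that $m$ is bounded in terms of the genus. Any family of disjoint saddle connections for $\Sigma\cup\{x\}$ extends to a triangulation with $2m$ triangles. Hence there are at most $m$ disjoint cylinders.

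For $g\in G$, the surface $gM$ has the same points, trajectories and cylinders as $M$, and holonomy vectors are multiplied by $g$. We write $\|g\|=\|g^{-1}\|$ for the operator norm, $\rot_\theta$ for the rotation by $\theta$, and
\[
g_\tau=\diag(e^{-\tau},e^{\tau}),\qquad u_s(z_1,z_2)=(z_1+sz_2,\,z_2),\qquad z\wedge w=z_1w_2-z_2w_1 .
\]

\subsection{Loops, collars and tubes}

A \emph{loop at $x$} is either a closed geodesic through $x$, or a boundary curve of a cylinder, starting at $x$. We parametrize loops periodically by arc length. If $\gamma$ is a loop at $x$ with direction in $I$, then
\begin{equation}\label{eq:loop}
\gamma(t)\in\overline{W_t(x,I)}\qquad\text{for all }t>0.
\end{equation}
For a boundary curve, one sees this by considering trajectories from $x$ which enter the cylinder at a small angle.

A \emph{collar of height $a$ at $x$} consists of a loop at $x$ with holonomy $(1,0)$, called its \emph{base}, and an embedded flat annulus $\R/\Z\times(0,a)$ without singular points, lying directly above the base. We choose coordinates in which $x=(0,0)$. The collar is \emph{two-sided} if this annulus extends to an embedded annulus $\R/\Z\times(-a,a)$ without singular points. Note that $u_s$ maps collars to collars of the same height.

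For $v\in\R^2$ with $v_2>0$, let
\[
S(v;b_-,b_+)=\{(b,0)+\tau v:\ b_-\leq b\leq b_+,\ \tau\in\R\}.
\]
A \emph{tube of size $r$ at $x$} on a surface $N$ is an embedding
$\iota:S(v;-r,r)/\Z v\to N\sm\Sigma$
which is a translation in charts, where $\iota(0)=x$, $v_2\geq r$ and $|v|\leq 1/r$. Its core is a closed geodesic through $x$ with holonomy $v$.

\subsection{Results on moduli space}

The following is \cite[Theorems 2.1 and 2.6]{EMM}. As noted in \cite{LMW}, it applies to strata with marked points.

\begin{thm}[Eskin--Mirzakhani--Mohammadi]\label{thm:EMM}
Let $M$ have area one and let $\cL=\overline{GM}$. There is a $G$-invariant probability measure $\mu$ with support $\cL$ such that for every interval $\Theta$ and every continuous compactly supported function $f$ on the stratum,
\[
\frac1{\tau_0|\Theta|}\int_0^{\tau_0}\!\!\int_\Theta f(g_\tau\rot_\theta M)\,d\theta\,d\tau\longrightarrow\int f\,d\mu\qquad(\tau_0\to\infty).
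\]
\end{thm}

Consequently, if $\cO\subset\cL$ is nonempty and relatively open, then for all large $\tau_0$ there are $\tau\in[\tau_0,2\tau_0]$ and $\theta\in\Theta$ with $g_\tau\rot_\theta M\in\cO$.

\begin{thm}[Nguyen--Pan--Su {\cite[Theorem 1]{NPS}}]\label{thm:NPS}
On any translation surface, all but finitely many points lie on a closed geodesic.
\end{thm}

We will also take limits of sequences which leave every compact subset of a stratum. The \emph{injectivity radius} at a point is the supremum of the radii of embedded flat discs about it which avoid $\Sigma$.

\begin{thm}[see {\cite[\S2.1]{MW}}]\label{thm:limit}
Let $N_n$ be area one surfaces in a fixed stratum, and let $x_n\in N_n$ have injectivity radius at least $\varepsilon>0$. After passing to a subsequence, there are a possibly disconnected translation surface $N'$ with singular set $\Sigma'$, a point $x'\in N'\sm\Sigma'$, and smooth embeddings $f_n$ into $N_n\sm\Sigma$, defined on sets which exhaust $N'\sm\Sigma'$, such that:
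\begin{itemize}
\item $f_n(x')=x_n$, and the derivative of $f_n$ in charts tends to the identity uniformly on compact sets;
\item for some compact $Y\subset N'\sm\Sigma'$ and all large $n$, the set $f_n(Y)$ contains all points of injectivity radius at least $\varepsilon$.
\end{itemize}
\end{thm}

This is convergence in the partial compactification of Mirzakhani and Wright. A subsequence of the underlying marked Riemann surfaces converges in the Deligne--Mumford compactification. Since the areas are bounded, the $1$-forms subconverge to a form of finite area, and $N'$ consists of the components on which this form is nonzero. Points which approach a node, a marked point or one of the other components lie on essential curves in $N_n\sm\Sigma$ whose flat length tends to zero. This gives the second item.

If $M$ is a lattice surface then $GM$ is closed. Moreover, in the direction of any saddle connection, $M$ is a union of cylinders and their boundaries, and a product of Dehn twists in these cylinders is a parabolic affine automorphism \cite{Ve1}.

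\subsection{Two estimates}

\begin{thm}[Vorobets {\cite[Theorem 1.3]{Vo}}]\label{thm:Vo}
A translation surface of area $A$, whose singular points have cone angles adding up to $2\pi n$, has a cylinder of circumference at most $2^{2^{4n}}\sqrt A$ and area at least $A/n$.
\end{thm}

Write $e(y)=e^{2\pi iy}$. The next statement is a special case of \cite[Theorem 1]{HB}.

\begin{thm}[Heath-Brown]\label{thm:HB}
Let $\nu\geq3$, $C\geq1$ and $J^{1-\nu}\leq\mu\leq J^{-1}$. If $f:[0,J]\to\R$ is smooth and $\mu/C\leq|f^{(\nu)}|\leq C\mu$, then
\[
\sum_{1\leq k\leq J}e(f(k))=O_{\nu,C}\big(J^{1-1/\nu^3}\big).
\]
\end{thm}

\section{Closed geodesics through a point define open sets}\label{sec:open}

We will treat two cases together:
\begin{enumerate}
\item[(i)] $x$ lies on a closed geodesic of $M$;
\item[(ii)] $M$ is a lattice surface and $x\in\Sigma$.
\end{enumerate}
Condition (i) defines an open $G$-invariant subset of the stratum in which $x$ is marked. In \cite{NPS} it is shown that the closed geodesics through such a point have dense directions. We need the following refinement.

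\begin{prop}\label{prop:collar}
Assume \emph{(i)} or \emph{(ii)}, and let $I$ be an arc. There is $a>0$ such that for every small $\varepsilon>0$ there is $g\in G$ with the following properties:
\begin{itemize}
\item $\|g\|\leq\varepsilon^{-3}$, and $gM$ has a collar of height $a$ at $x$;
\item the base of this collar, viewed in $M$, is $\varepsilon$-dense and has direction in $I$.
\end{itemize}
In case \emph{(i)} the collar is two-sided. In case \emph{(ii)}, the surface $gM$ with its collar is independent of $\varepsilon$ up to isomorphism.
\end{prop}

\begin{proof}
Regard $x$ as a labeled singular point, and let $\cL$ be the orbit closure of $M$ in the corresponding stratum. In both cases there is a loop at $x$ with a cylinder on its left. So some $N_0\in GM$ has a collar at $x$, two-sided in case (i); call its height $2a$. After applying a suitable $u_s$, we may assume that $N_0$ has no vertical saddle connection. Then every infinite vertical ray on $N_0$ is dense \cite{MT}.

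On $N\in\cL$ close to $N_0$ the base persists as a nearly horizontal loop $\lambda_N$. In case (i) this is because closed geodesics are stable under perturbation, and in case (ii) it is because $\cL=GN_0$. Moreover there is $g'\in G$ with $\|g'\|\leq2$ such that $g'N$ has a collar of height $a$ with base $\lambda_N$. In case (i) this collar is two-sided, and in case (ii) we take $g'N=N_0$.

By a \emph{vertical path} we mean an upward vertical motion which, on hitting a singular point, continues along any outgoing vertical segment. We claim that there are $L$ and a neighborhood $\cO$ of $N_0$ in $\cL$ such that on each $N\in\cO$, every vertical path of length $L$ meets $\lambda_N$. Otherwise there are $N_n\to N_0$ with vertical paths of length $n$ avoiding $\lambda_{N_n}$. Transport them to $N_0$ by piecewise affine maps whose derivatives tend to the identity. A subsequence converges to an infinite vertical path on $N_0$. This path meets at most one singular point, so it is dense, and it crosses $\lambda_{N_0}$ transversally at a regular point. Then the paths on $N_n$ cross $\lambda_{N_n}$ for large $n$, a contradiction.

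Choose $\Theta$ so that the directions $\rot_{-\theta}(1,0)$, $\theta\in\Theta$, lie in a compact subarc of $I$. Define $\tau_0$ by $Le^{-\tau_0}=\varepsilon$. By Theorem \ref{thm:EMM}, for small $\varepsilon$ there are $\tau\in[\tau_0,2\tau_0]$ and $\theta\in\Theta$ with $N=g_\tau\rot_\theta M\in\cO$. A vertical path of length $L$ on $N$ has length $Le^{-\tau}\leq\varepsilon$ on $M$, so $\lambda_N$ is $\varepsilon$-dense in $M$. Its direction on $M$ is within $O(e^{-2\tau})$ of $\rot_{-\theta}(1,0)$. Finally, $g=g'g_\tau\rot_\theta$ has norm at most $2L^2\varepsilon^{-2}\leq\varepsilon^{-3}$.
\end{proof}

The next lemma produces a tube from an annulus whose boundary is nearly straight. We make no assumption about the distortion in the interior.

\begin{lem}\label{lem:straight}
Let $v_2\geq r$, $|v|\leq1/r$, and $S=S(v;b_-,b_+)$, where $-b_-,b_+\in[r/2,r]$. Let $\varphi:S/\Z v\to N\sm\Sigma$ be an embedding with $\varphi(0)=x$. Let $F:S\to\R^2$ be its development, normalized by $F(0)=0$, so that $F(z+v)=F(z)+v'$ for some $v'$. Suppose that
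\[
|F(z)-z|\leq\eta\quad\text{on the two segments }(b_\pm,0)+[0,1]v,
\]
where $\eta$ is small enough in terms of $r$. Then $|v'-v|\leq2\eta$, and $N$ has a tube of size $r/4$ at $x$, with holonomy $v'$, whose core is homotopic to that of $\varphi$.
\end{lem}

\begin{proof}
The bound on $v'-v$ is immediate. Let $\ell(z)=z_1-z_2v_1'/v_2'$. On the two segments we have $\ell\circ F=b_\pm+O_r(\eta)$. Since $\ell(v')=0$, the same holds on all of $\partial S$. Thus the induced map $\bar F:S/\Z v\to\R^2/\Z v'$ sends the boundary outside the open annulus $\mathcal A=\{|\ell|<r/3\}$.

Over $\mathcal A$, the map $\bar F$ is therefore a proper local homeomorphism, hence a finite covering. Let $\mathcal A'$ be the component of $\bar F^{-1}(\mathcal A)$ containing $0$, and let $d$ be its degree. As $\bar F$ induces an isomorphism of fundamental groups, the core of $\mathcal A'$ is a simple closed curve winding $d$ times around $S/\Z v$. So $d=1$. The map $\varphi\circ(\bar F|_{\mathcal A'})^{-1}$ is a translation in charts, and restricts to the required tube.
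\end{proof}

Although the surfaces with a collar do not form a compact set, they have tubes of uniform size.

\begin{prop}\label{prop:tube}
For every stratum and every $a>0$ there is $r>0$ such that any area one surface in the stratum with a two-sided collar of height $a$ at $x$ has a tube of size $r$ at $x$.
\end{prop}

\begin{proof}
Otherwise there are surfaces $N_n$ with such collars at points $x_n$, and with no tube of size $1/n$ at $x_n$. The injectivity radius along the bases of the collars is bounded below, so Theorem \ref{thm:limit} applies. The preimages of the bases under $f_n$ stay in the compact set $Y$, and converge to a horizontal closed geodesic through $x'$.

Apply Proposition \ref{prop:collar}, case (i), to the component of $N'$ containing $x'$, rescaled to area one. We obtain a closed geodesic through $x'$ which avoids $\Sigma'$ and is not horizontal. It is the core of a tube $\iota$ of some size $r$. For large $n$, Lemma \ref{lem:straight} applies to $f_n\circ\iota$. Hence $N_n$ has a tube of size $r/4$ at $x_n$, a contradiction.
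\end{proof}

\section{Arithmetic progressions of loops}\label{sec:fans}

Let $N$ have a collar at $x$. A \emph{$\kappa$-fan of size $n$ at scale $T$} is a family of loops $\gamma_0,\dots,\gamma_n$ at $x$, each leaving $x$ into the collar, whose holonomies have the form $V+kU=(X_k,Y_k)$, where
\begin{equation}\label{eq:fan}
\kappa\leq Y_k\leq1/\kappa,\qquad T/2\leq X_k/Y_k\leq2T,\qquad|V\wedge U|\geq\kappa .
\end{equation}
This section is devoted to the following result.

\begin{prop}\label{prop:fan}
There is $\alpha=\alpha(m)\in(0,1/2]$ with the following property. Let $N$ be an area one surface with a collar of height $a$ at $x$. Suppose that the collar is two-sided, or that $N$ is a lattice surface and $x\in\Sigma$. Then there are $\kappa$ and $T_0$ such that for every $T\geq T_0$, $N$ has a $\kappa$-fan of size $\lfloor T^\alpha\rfloor$ at scale $T$. In the two-sided case, $\kappa$ and $T_0$ depend only on $a$ and the stratum.
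\end{prop}

On a lattice surface one obtains a fan by applying powers of a parabolic automorphism to a single loop. In general there is no such automorphism. As a substitute, we will find a shear of $N$ which is almost filled by almost horizontal cylinders. Smillie and Weiss \cite{SW} proved that every horocycle orbit closure contains a surface filled by horizontal cylinders. Lemma \ref{lem:system} below is a polynomial analogue of their theorem, and its inductive proof is in the spirit of \cite[Theorem 1.4]{Vo}. In the next two lemmas, $x$ counts as a singular point.

\begin{lem}\label{lem:new}
There is $c=c(m)$ with the following property. Suppose that an area one surface contains disjoint cylinders whose complement has area $A>0$, and whose circumferences are at most $\sqrt A/c$. Then it contains a further cylinder, disjoint from them, of circumference at most $c$ and area at least $A/c$.
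\end{lem}

\begin{proof}
Extend the saddle connections bounding the cylinders to a triangulation. Let $\Omega$ be the complex formed by the triangles outside the cylinders, with their gluings to one another. Let $-\Omega$ be a copy of $\Omega$ rotated by $\pi$. Each free edge of $\Omega$ can be glued by a translation to the corresponding edge of $-\Omega$; call the resulting edges \emph{seams}. A seam comes from the boundary of a cylinder, so its length is at most $\sqrt A/c$.

We obtain a closed, possibly disconnected, translation surface made of at most $4m$ triangles, and we declare all vertices to be singular. One of its components has area between $A/2m$ and $2$. By Theorem \ref{thm:Vo}, this component has a cylinder $C$ of circumference at most $c_1$, area at least $A/c_1$, and height at least $\sqrt A/c_1$, where $c_1=c_1(m)$. A seam which meets $C$ must cross it, and this is impossible if $c>c_1$. So $C$ lies in $\Omega$ or in $-\Omega$, and in either case it gives the required cylinder.
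\end{proof}

Now let $N$ have a two-sided collar of height $a$ at $x$, and put $N_s=u_{-s}N$. A \emph{$(Q,E)$-system} on $N_s$ is a family of disjoint cylinders $C_i$, including the two which are adjacent to the base of the collar, whose areas $A_i$ and core holonomies $\ell_i(1,\sigma_i)$ satisfy
\[
A_i\geq1/Q,\qquad0<\ell_i\leq Q,\qquad|\sigma_i|\leq1/E .
\]

\begin{lem}\label{lem:system}
For every $K\geq2$ there is $\alpha=\alpha(K,m)>0$ such that the following holds when $T$ is large in terms of $K$, $m$ and $a$. There are $s,Q,E$ with
\[
|s-T|\leq2m\sqrt T,\qquad Q\geq T^\alpha,\qquad Q^K\leq E\leq T,
\]
and a $(Q,E)$-system on $N_s$ whose complement has area at most $Q^{-K}$.
\end{lem}

\begin{proof}
We add cylinders one at a time and keep track of $\rho=\log E/\log Q$. Choose $\rho_0$ so large that its first $m$ iterates under $\rho\mapsto\sqrt\rho/2K$ are all at least $16K^2$, and put $\alpha=1/\rho_0$. Start with $s=T$, $Q=T^\alpha$, $E=T$, and the two cylinders adjacent to the base.

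Suppose that we have a $(Q,E)$-system on $N_s$ with $\rho\geq16K^2$, whose complement has area greater than $Q^{-K}$. Put $P=Q^{\sqrt\rho}$, so that $P\geq Q^{4K}$ and $E=P^{\sqrt\rho}\geq P^2$. On the surface $\diag(1/P,P)N_s$, the circumferences of the $C_i$ are at most
\[
Q/P+QP/E\leq2Q^{1-4K}.
\]
So Lemma \ref{lem:new} applies to this surface. It gives a new cylinder of area at least $Q^{-2K}$, whose holonomy $w$ on $N_s$ satisfies $|w_1|\leq cP$ and $|w_2|\leq c/P$. We distinguish two cases.

\emph{Case 1: $|w_2|\leq E^{-1/2}|w_1|$.} We keep $s$. The enlarged family is a $(P^2,E^{1/2})$-system, and the new value of $\rho$ is $\sqrt\rho/4$.

\emph{Case 2: $|w_1|<E^{1/2}|w_2|$.} We replace $s$ by $s+\Delta$, where $\Delta=w_1/w_2-P$. Then $|\Delta|\leq2E^{1/2}$. The new cylinder now has holonomy $w_2(P,1)$, with $|w_2|P\leq c$. The old ones have holonomies $\ell_i(1-\Delta\sigma_i,\sigma_i)$, with $|\Delta\sigma_i|\leq1/2$. Hence the enlarged family is a $(Q^{2K},P)$-system, and the new value of $\rho$ is $\sqrt\rho/2K$.

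In both cases $Q$ increases, $E$ decreases, $s$ changes by at most $2\sqrt T$, and the new value of $\rho$ is at least $\sqrt\rho/2K$. There are at most $m$ disjoint cylinders, so the process stops after fewer than $m$ steps. At that point $\rho\geq16K^2\geq K$, and the complement has area at most $Q^{-K}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fan}]
First let $N$ be a lattice surface with $x\in\Sigma$. A product $\Phi$ of Dehn twists in the horizontal cylinders is affine, with derivative $u_p$ for some $p>0$, and fixes the horizontal saddle connections pointwise. Choose a saddle connection direction which is not horizontal. In this direction there is a loop $\gamma$ leaving $x$ into the collar, with holonomy $v$, say. The loops $\Phi^{\lceil T/p\rceil+k}\gamma$, for $0\leq k\leq\sqrt T$, form a fan with $|V\wedge U|=pv_2^2$.

Now let the collar be two-sided. Implied constants will depend only on $a$ and the stratum. Apply Lemma \ref{lem:system} with $K=10m+3$. By Dirichlet's theorem there are integers $1\leq p\leq Q^{5m}$ and $n_i$ with $|pA_i/\ell_i^2-n_i|\leq Q^{-5}$ for all $i$. Thus
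\[
p_i=n_i\ell_i^2/A_i\quad\text{satisfies}\quad|p_i-p|\leq Q^{-2}.
\]
Let $\Phi:N_s\to N_s$ be the homeomorphism which is the $n_i$-th power of the linear Dehn twist on each $C_i$, and is the identity elsewhere. It fixes $\Sigma$ and the base of the collar pointwise. On $C_i$ the derivative of $\Phi^k$ is
\[
z\mapsto z+kp_i(z_2-\sigma_iz_1)(1,\sigma_i).
\]

Fix $0\leq k\leq Q$, and regard $\Phi^k$ as a map $\Psi_k:N_s\to N_{s+kp}$. This composes its derivative with $u_{-kp}$. Multiplying the matrices, we find
\begin{equation}\label{eq:deriv}
\|D\Psi_k-\mathrm{Id}\|=
\begin{cases}
O(kQ^{-2}+k^2p^2/E)=O(1/Q)&\text{on each }C_i,\\
kp\leq Q^{5m+1}&\text{on the complement.}
\end{cases}
\end{equation}

By Proposition \ref{prop:tube}, $N_s$ has a tube $\iota$ of size $r$ at $x$, where $r$ depends only on $a$ and the stratum. Let $v$ be its holonomy. The complement of the $C_i$ has area at most $Q^{-K}$. By Fubini's theorem we can choose $b_\pm$, with $-b_-,b_+\in[r/2,r]$, so that the two closed geodesics of the tube through $\iota(b_\pm,0)$ spend length $O(Q^{-K})$ in this complement. These geodesics are transverse to the boundaries of the $C_i$.

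Let $F$ be the development of $\Psi_k\circ\iota$ on $S(v;b_-,b_+)$. The segment $\iota([b_-,b_+]\times\{0\})$ lies on the base, so $F(b,0)=(b,0)$. Integrating \eqref{eq:deriv} along the two geodesics gives
\[
|F(z)-z|=O(Q^{-1}+Q^{5m+1-K})=O(1/Q)\quad\text{for }z\in(b_\pm,0)+[0,1]v.
\]
By Lemma \ref{lem:straight} there is a closed geodesic $\gamma_k$ through $x$, homotopic to the image under $\Phi^k$ of the core of $\iota$, whose holonomy on $N_{s+kp}$ is $v+O(1/Q)$.

Since $\Phi$ is a product of twists in disjoint curves, the homology classes of the $\gamma_k$ form an arithmetic progression. So do their holonomies $(X_k,Y_k)=V+kU$ on $N$. Applying $u_{s+kp}$, we get
\[
Y_k=v_2+O(1/Q),\qquad X_k/Y_k=s+kp+v_1/v_2+O(1/Q).
\]
As $kp\leq Q^{5m+1}\leq\sqrt T$, the first two conditions in \eqref{eq:fan} hold. For the third,
\[
|V\wedge U|=Y_0Y_1\,|X_1/Y_1-X_0/Y_0|=Y_0Y_1\,(p+O(1/Q)),
\]
which is bounded below. Finally, $Q\geq T^\alpha$.
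\end{proof}

\section{Wave fronts}\label{sec:fronts}

It remains to locate the light which travels along the loops of a fan. The main result of this section is the following.

\begin{prop}\label{prop:phase}
For every $\alpha\in(0,1/2]$ there are $B>0$ and $\delta_0\in(0,1/4)$ such that the following holds whenever $T$ is large in terms of $\alpha$, $\kappa$ and $a$. Let $\|g\|\leq T^{\delta_0}$. Suppose that $gM$ has a collar of height $a$ at $x$, and a $\kappa$-fan $(\gamma_k)$ of size $\lfloor T^\alpha\rfloor$ at scale $T$. Parametrize the $\gamma_k$ by arc length on $M$, and put $t=T^B$. Then every point of the base of the collar is within distance $T^{-\delta_0}$, on $gM$, of one of the points $\gamma_k(t)$.
\end{prop}

\begin{proof}[Proposition \ref{prop:phase} implies Theorems \ref{thm:main} and \ref{thm:lattice}]
In Theorem \ref{thm:main} we are in case (i) of \S\ref{sec:open}. In Theorem \ref{thm:lattice} we may assume that $x$ lies on no closed geodesic. By Theorem \ref{thm:NPS} such points form a finite set, and this set is invariant under affine automorphisms. Hence $M$ remains a lattice surface when $x$ is marked, and we are in case (ii).

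Take $\alpha$ from Proposition \ref{prop:fan}, and $B,\delta_0$ from Proposition \ref{prop:phase}. They can be chosen to depend only on the genus. For large $t$ put
\[
T=t^{1/B},\qquad\varepsilon=T^{-\delta_0/4}.
\]
Apply Proposition \ref{prop:collar} to an arc whose closure lies in $I$. It gives $g$ with $\|g\|\leq T^{3\delta_0/4}$, and a collar on $gM$ whose base is $\varepsilon$-dense in $M$. By Proposition \ref{prop:fan}, $gM$ has a $\kappa$-fan $(\gamma_k)$ of size $\lfloor T^\alpha\rfloor$ at scale $T$. In both cases $a$, $\kappa$ and $T_0$ are independent of $t$.

On $gM$ the $\gamma_k$ make angle $O(1/T)$ with the base. On $M$ this angle is $O(\|g\|^2/T)$, which tends to zero, so their directions lie in $I$. By \eqref{eq:loop}, the points $\gamma_k(t)$ belong to the closure of $W_t(x,I)$. By Proposition \ref{prop:phase}, each point of the base is within distance $\|g\|T^{-\delta_0}\leq\varepsilon$ of one of them on $M$. Hence $W_t(x,I)$ is $3\varepsilon$-dense, and we may take $\delta=\delta_0/5B$.
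\end{proof}

For the proof of Proposition \ref{prop:phase} we need an elementary lemma.

\begin{lem}\label{lem:taylor}
For every $d\geq1$ there is $c_d>0$ such that each function
\[
\psi(z)=\frac{\xi_0+\xi_1z}{(1+2\omega z+z^2)^{3/2}},\qquad\xi_0^2+\xi_1^2=1,\quad|\omega|\leq1,
\]
satisfies $c_d\leq|\psi^{(d')}|\leq1/c_d$ on $[0,c_d]$ for some $d'\in\{d,d+1,d+2\}$.
\end{lem}

\begin{proof}
These functions form a compact family of analytic functions on the unit disc. So it suffices to show that no three consecutive Taylor coefficients of $\psi$ at $0$, with positive indices, can vanish. Write $q=1+2\omega z+z^2$. Then
\[
(\xi_0+\xi_1z)\,q\,\psi'=\big(\xi_1q-\tfrac32(\xi_0+\xi_1z)q'\big)\psi .
\]
If $\xi_0\neq0$, comparing coefficients expresses each Taylor coefficient as a linear combination of the three preceding ones. If $\xi_0=0$, the same is true of $\psi/z$. Thus three consecutive vanishing coefficients would make $\psi$ a polynomial. This contradicts the identity $\psi^2q^3=(\xi_0+\xi_1z)^2$, by degree.
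\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
Implied constants may depend on $\alpha$, $\kappa$ and $a$. We will choose $\delta_0\leq\alpha/16$.

\emph{Step 1: a subfan.} Let $n=\lfloor T^\alpha\rfloor$ and $J=\lfloor n^{1/3}\rfloor$, so that $J\geq T^{\alpha/4}$. By \eqref{eq:fan}, $|V|\asymp T$ and $|U|=O(T/n)$. By Dirichlet's theorem there is an integer $1\leq q\leq J$ such that $qU_1$ is within $1/J$ of an integer $P'$. We keep only the loops $\gamma_{qk}$, $0\leq k\leq J$, renumber them by $k$, and replace $U$ by $qU$. Then \eqref{eq:fan} still holds, $|U|=O(T/J^2)$, and the integers $P_k=\lfloor X_0\rfloor+kP'$ satisfy
\begin{equation}\label{eq:Pk}
|X_k-P_k|\leq2\qquad(0\leq k\leq J).
\end{equation}

Put $\tilde V=g^{-1}V$, $\tilde U=g^{-1}U$ and $R=|\tilde V|/|\tilde U|$. Since $\|g\|^2\leq J^{1/2}$, we have $J/R=O(J^{-1/2})$. The length of $\gamma_k$ on $M$ is $|\tilde V+k\tilde U|$, so by time $t$ the number of turns made around $\gamma_k$ is
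\[
\phi_k=t/|\tilde V+k\tilde U|.
\]

\emph{Step 2: exponential sums.} We claim that, for suitable $B$ and $\delta_1\in(0,1)$ depending only on $\alpha$,
\begin{equation}\label{eq:sum}
\sum_{k=1}^Je(j_1\phi_k+j_2P_k\phi_k)=O(J^{1-\delta_1})
\end{equation}
for all nonzero $(j_1,j_2)\in\Z^2$ with $|j_1|,|j_2|\leq\sqrt T$.

Define $\zeta\in\R^2$ by $\langle\zeta,\tilde V\rangle=j_1+j_2P_0$ and $\langle\zeta,\tilde U\rangle=j_2P'$. The phase in \eqref{eq:sum} is $f(k)$, where
\[
f(y)=t\,\frac{\langle\zeta,\tilde V+y\tilde U\rangle}{|\tilde V+y\tilde U|}.
\]
Differentiating, we obtain
\[
f'(y)=t\,(\tilde V\wedge\tilde U)\,\frac{(\tilde V+y\tilde U)\wedge\zeta}{|\tilde V+y\tilde U|^3}=H\psi(y/R).
\]
Here $\psi$ is as in Lemma \ref{lem:taylor}, with $\omega$ the cosine of the angle between $\tilde V$ and $\tilde U$, and
\[
H=t\,|\tilde V\wedge\tilde U|\,|\tilde V|^{-3}\,\big|(\tilde V\wedge\zeta,\ R\,\tilde U\wedge\zeta)\big| .
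\]

Call a quantity \emph{moderate} if, for large $T$, it lies between two powers of $T$ with absolute exponents. By \eqref{eq:fan} and the bound on $\|g\|$, the quantities $|\tilde V|$, $|\tilde U|$, $|\tilde V\wedge\tilde U|$ and $R$ are moderate. As $P_0\asymp T$, the integer $j_1+j_2P_0$ is nonzero, so $|\zeta|\geq1/|\tilde V|$. With Cramer's rule this shows that $|\zeta|$ is moderate. The linear map $\zeta\mapsto(\tilde V\wedge\zeta,R\,\tilde U\wedge\zeta)$ has moderate norm, and its determinant has moderate absolute value. Therefore $H/t$ is moderate, and there is an absolute constant $c$ such that
\[
T^{B-c}\leq H\leq T^{B+c},\qquad J\leq R\leq T^c .
\]

Set $B=c(3+12c/\alpha)$, and let $d$ be the least integer with $HR^{-d}\leq1/J$. Then
\[
2+12c/\alpha\leq d\leq2+4(B+c)/\alpha .
\]
Take $d'$ from Lemma \ref{lem:taylor}, and put $\nu=d'+1$ and $\mu=HR^{-d'}$. Since $J/R\to0$, we have $|f^{(\nu)}|\asymp\mu$ on $[0,J]$. By the minimality of $d$,
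\[
J^{-1}\geq\mu\geq J^{-1}R^{-3}\geq J^{-1-12c/\alpha}\geq J^{1-\nu}.
\]
As $\nu$ is bounded in terms of $\alpha$, Theorem \ref{thm:HB} gives \eqref{eq:sum}.

\emph{Step 3: the position at time $t$.} Apply the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, using frequencies up to $J^{\delta_1}$. By \eqref{eq:sum}, the points $(\phi_k,P_k\phi_k)$ have discrepancy $O(J^{-\delta_1}\log^2J)$ in $\R^2/\Z^2$. So every square of side $\eta=J^{-\delta_1/3}$ contains one of them.

Given $b\in\R/\Z$, choose $k$ so that the fractional part $\{\phi_k\}$ lies in $(0,\eta)$ and $P_k\phi_k$ is within $\eta$ of $b$. The point $\gamma_k(t)$ is reached from $x$ by traversing the fraction $\{\phi_k\}$ of $\gamma_k$. Since $\eta Y_k<a$, it lies in the collar and has coordinates $(\{\phi_k\}X_k,\{\phi_k\}Y_k)$. As $P_k$ is an integer, \eqref{eq:Pk} gives
\[
\{\phi_k\}X_k\equiv P_k\phi_k+\{\phi_k\}(X_k-P_k)\equiv b+O(\eta)\pmod1 .
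\]
Hence $\gamma_k(t)$ is within $O(\eta)$ of $(b,0)$. Since $\eta\leq T^{-\alpha\delta_1/12}$, the proposition holds with $\delta_0=\alpha\delta_1/16$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:billiards}]
Unfolding gives a translation surface $M$ and a surjective map $M\to P$ which does not increase distances. It sends trajectories avoiding the preimages of the vertices to trajectories of the same length \cite{MT}. The first assertion thus follows from Theorem \ref{thm:main}. The surface $M$ is a lattice surface when $P$ is a regular polygon \cite{Ve2} or a Platonic solid \cite{AAH}, so the second follows from Theorem \ref{thm:lattice}.
\end{proof}

\section{Examples and questions}

\subsection{Example 1}
Theorem \ref{thm:lattice} covers regular points which Theorem \ref{thm:main} does not. Let $M$ be a cyclic triple cover of $\R^2/\Z^2$ branched over the three points of order two, and let $x$ lie over $0$. Every closed geodesic of the torus through $0$ passes through a point of order two, so $x$ lies on no closed geodesic of $M$. But $M$ is square-tiled, and hence a lattice surface. See \cite{NPS,ADJZ} for more points of this kind. On the other hand, it is shown in \cite{NPS} that in a hyperelliptic component of a stratum every regular point lies on a closed geodesic. In particular, in genus two Theorem \ref{thm:main} applies to all regular points.

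\subsection{Example 2}
The rate in Theorem \ref{thm:main} cannot be better than a power of $t$ on any surface. By Masur's quadratic upper bound \cite{Ma}, $W_t(x,I)$ consists of $O(t^2)$ arcs, and their total length is $O(t)$. Its $\varepsilon$-neighborhood thus has area $O(t\varepsilon+t^2\varepsilon^2)$. Hence $\delta\leq1$.

\subsection{Questions}
1. Does Theorem \ref{thm:main} hold for every source on every translation surface? Our method needs a loop at $x$. We do not know whether every point, and in particular every singular point, lies in the closure of a cylinder.

2. What is the best exponent? The one given by our proof is very small, and the time $t_0$ is not effective. Can $\delta$ be taken independent of the genus?

3. Do wave fronts become dense in irrational convex polygons, as conjectured in \cite{KK}?

\end{document}
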